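\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{steps}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\res}{res}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Htop{\HH^{\mathrm{top}}}
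\newcommand\tS{\widetilde{\Sigma}}
\newcommand\tpi{\widetilde{\pi}}
\newcommand\tL{\widetilde{\Lambda}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{The top cohomology of the moduli space of curves with level structures: growth in the number of punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brendle--Broaddus--Putman gave a lower bound for the top-degree rational cohomology of the level-$\ell$ mapping class group of a genus $g$ surface with a total of $s$ punctures and boundary components. For fixed $g$ and $\ell$, it has order $(s-1)!\,m^s s^{-1/m}$, where $m=\ell^{2g}$. We prove that this is never the true order of growth. The exponent $-1/m$ can be replaced by any number less than $\alpha/m$, where $\alpha\geq0$ is explicit and is asymptotic to the logarithm of the genus of the mod-$\ell$ homology cover. Our bound also holds for $\ell=1$, that is, for the moduli space of pointed curves itself.
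\end{abstract}

\tableofcontents

\section{Introduction}

Write $\PMod_{g,n}^b$ for the pure mapping class group of an oriented surface $\Sigma_{g,n}^b$ of genus $g$ with $n$ punctures and $b$ boundary components. Its finite-index subgroups have the same rational cohomology as the corresponding covers of moduli space; see \cite{FM} for background. We always assume that $g\geq1$ and that $s=n+b$ is positive.

\p{Top-degree cohomology}
By work of Harer \cite{Ha}, the virtual cohomological dimension of $\PMod_{g,n}^b$ is
\[\nu=4g+2b+n-4.\]
For $s=1$, the rational cohomology in degree $\nu$ vanishes \cite{CFP,MSS}. This changes once one adds level structures or enough punctures.

\p{Level subgroups}
For $\ell\geq1$, the mapping classes that act trivially on $\HH_1(\Sigma_{g,n}^b;\Z/\ell)$ form a finite-index subgroup $\PMod_{g,n}^b[\ell]$. For $\ell=1$ it is the whole group. Set $m=\ell^{2g}$. Extending work of Fullarton--Putman \cite{FP} on closed surfaces, Brendle--Broaddus--Putman \cite[Theorem A]{BBP} proved that for $\ell\geq2$,
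\begin{equation}\label{eqn:bbp}
\dim\HH^{\nu}(\PMod_{g,n}^b[\ell];\Q)\;\geq\;\prod_{k=1}^{s-1}(km-1)\cdot\dim\HH^{4g-3}(\PMod_{g,1}[\ell];\Q),
\end{equation}
and that the last factor is nonzero. For fixed $g$ and $\ell$, the right side is comparable to $(s-1)!\,m^s s^{-1/m}$. We know of no published improvement of this order of growth.

\p{Main theorem}
We improve it by a power of $s$. Let
\[r=2+m(2g-2)\]
be the first Betti number of the mod-$\ell$ homology cover of a closed genus $g$ surface. Let $\lambda\geq1$ satisfy $\lambda^2-r\lambda+1=0$. Define $\theta\in(0,1)$ and $\alpha$ by
\begin{equation}\label{eqn:alpha}
\theta\Bigl(1+\log\frac{r}{\lambda\theta}\Bigr)=1\qquad\text{and}\qquad\alpha=\theta\log\lambda.
\end{equation}
The left side of the first equation increases on $(0,1]$ from $0$ to a number greater than $1$, so $\theta$ is well-defined.

\begin{maintheorem}\label{thm:main}
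Fix $g\geq1$, $\ell\geq1$ and $\epsilon>0$. There is a constant $C$ such that whenever $s=n+b$ is sufficiently large,
\[(s-1)!\,m^s\,s^{\alpha/m-\epsilon}\;\leq\;\dim\HH^{\nu}(\PMod_{g,n}^b[\ell];\Q)\;\leq\;C\,(s-1)!\,m^s\,s^{(r-1)/m}.\]
\end{maintheorem}

The main content is the lower bound. It exceeds \eqref{eqn:bbp} by a factor of order $s^{(1+\alpha)/m-\epsilon}$.

\begin{remark}
We have $\alpha=0$ for $g=1$ and $\alpha>0$ for $g\geq2$. Using $r/\lambda=1+\lambda^{-2}$ and $\theta(1-\log\theta)\leq1-(1-\theta)^2/2$, one gets $\theta>1-\sqrt2/\lambda$. Hence
\[\alpha=\log r-O\bigl((\log r)/r\bigr).\]
For $(g,\ell)=(2,1)$, $(3,1)$ and $(2,2)$, the number $\alpha$ exceeds $0.92$, $1.39$ and $3.38$, respectively.
\end{remark}

\p{Level one}
The bound \eqref{eqn:bbp} says nothing when $\ell=1$. In that case, Gadish--Hainaut \cite{GH} constructed subspaces of super-exponential dimension in the top cohomology in genus $2$. Theorem \ref{thm:main} applies in every genus. Since rational cohomology injects under restriction to a finite-index subgroup, it has the following consequence.

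\begin{maincorollary}
Fix $g\geq1$ and $\epsilon>0$, and let $\alpha_g$ be the value of $\alpha$ for $\ell=1$, so that $\alpha_g=\log(2g)-o(1)$ as $g\to\infty$. If $s=n+b$ is sufficiently large, then every finite-index subgroup $\Gamma$ of $\PMod_{g,n}^b$ satisfies
\[\dim\HH^\nu(\Gamma;\Q)\geq(s-1)!\,s^{\alpha_g-\epsilon}.\]
\end{maincorollary}

This includes the kernel of the action on the mod-$\ell$ homology of the \emph{closed} surface, which is not covered by \cite{BBP}.

\p{What is not proved}
We have not determined the true power of $s$. For $g\geq2$, we expect it to be $(1-\lambda^{-2})(\log\lambda)/m$; see Remark \ref{rmk:expected}. If so, then $\alpha$ is optimal up to a relative error less than $\sqrt2/\lambda$, and our upper bound is far from sharp. Also, Theorem \ref{thm:main} concerns large $s$ and does not improve on \cite{BBP} for $s=1$.

\p{Cocycles}
Adding punctures amounts to twisting the coefficients by the top cohomology of a configuration space. We identify this module with a piece of the coordinate ring of a scheme of cocycles of the surface group. The factor $\prod(km-1)$ in \eqref{eqn:bbp} comes from the cocycles that factor through $\HH_1(\Sigma_g;\Z/\ell)$. We use instead the cocycles that factor through a virtually nilpotent quotient of large class, and we count them with an inequality in the spirit of Golod--Shafarevich \cite{GS}.

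The description by cocycles is an equivariant form of known ideas. Moriyama \cite{Mo} related this cohomology to the group ring of the surface group, and Looijenga--Stavrou \cite{LS} described it in terms of a presentation of the fundamental group. For wedges of circles, its relation to free Lie algebras appears in \cite{GH,PV,TW}. Gadish--Hainaut also obtain lower bounds from graded Euler characteristics.

\p{Steinberg module}
The mapping class group acts nontrivially on our new coefficients, so we must show that they survive in top cohomology. For this we prove that, at the cost of boundedly many punctures, the Steinberg module surjects onto a permutation module with unipotent stabilizer. The proof uses an associahedral sphere in the curve complex, of the kind studied in \cite{Br,BBM}.

\p{Outline}
We pass to twisted coefficients in \S\ref{sec:reductions} and describe them by cocycles in \S\ref{sec:cocycles}. The dimension estimates are in \S\ref{sec:counting}, and \S\ref{sec:steinberg} treats the Steinberg module. These are combined in \S\ref{sec:proof} to prove Theorem \ref{thm:main}.

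\section{Initial reductions: removing the boundary and twisting the coefficients}\label{sec:reductions}

Fix $g,\ell\geq1$. From now on, homology, cohomology and modules are over $\Q$ unless indicated otherwise. Let $\Sigma=\Sigma_g$, let $P_s=\{p_1,\ldots,p_s\}\subset\Sigma$ be the marked points, and set
\[\Gamma_s=\PMod_{g,s}[\ell]\qquad\text{and}\qquad\Htop(\Gamma_s;W)=\HH^{4g-4+s}(\Gamma_s;W).\]
The functor $\Htop(\Gamma_s;-)$ is right exact. Let $\cC(\Sigma)$ be the curve complex, which is a discrete set if $g=1$, and let $\St(\Sigma)=\widetilde{\HH}_{2g-2}(\cC(\Sigma))$. Harer \cite{Ha} proved that
\begin{equation}\label{eqn:duality}
\Htop(\Gamma_1;W)\cong(\St(\Sigma)\otimes W)_{\Gamma_1},
\end{equation}
where $\Gamma_1$ acts on $\St(\Sigma)$ by forgetting $p_1$. Also, $\Gamma_1$ has a finite-index subgroup with a finite classifying space.

\p{Boundary}
By \cite[Lemma 2.1]{BBP}, we have
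\begin{equation}\label{eqn:boundary}
\HH^\nu(\PMod_{g,n}^b[\ell];\Q)\cong\Htop(\Gamma_{n+b};\Q).
\end{equation}
That lemma is stated for $\ell\geq2$. Its proof, by the spectral sequence of the central extension by the boundary twists, works equally well for $\ell=1$. We can thus ignore boundary components.

\p{The homology cover}
Set $\pi=\pi_1(\Sigma,p_1)$ and $A=\HH_1(\Sigma;\Z/\ell)$, so $|A|=m$. Let $\tS$ be the cover of $\Sigma$ corresponding to $\tpi=\ker(\pi\to A)$, and let $H=\HH_1(\tS)$. This space has dimension $r$.

By \cite[Lemma 3.2]{BBP}, the group $\Gamma_s$ is the kernel of the action on $\HH_1(\Sigma,P_s;\Z/\ell)$. Lifting paths, we see that a mapping class lies in $\Gamma_s$ exactly when it has a lift to $\tS$ that fixes all points above $P_s$. This lift is unique and commutes with $A$. In particular, $\Gamma_1$ acts on $H$, commuting with $A$ and preserving the intersection form.

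For $q,n\geq1$, let $X_{q,n}\subset\tS^n$ consist of the tuples whose images in $\Sigma$ are distinct and avoid $P_q$. The above lifts make $N_{q,n}=\HH^n(X_{q,n})$ into a $\Gamma_q$-module.

\begin{lemma}\label{lem:birman}
The map $\Gamma_{q+n}\to\Gamma_q$ is surjective, and for every $\Gamma_q$-module $W$ we have
\[\Htop(\Gamma_{q+n};W)\cong\Htop(\Gamma_q;N_{q,n}\otimes W).\]
\end{lemma}

\begin{proof}
By the Birman exact sequence \cite{FM}, the map $\PMod_{g,q+n}\to\PMod_{g,q}$ is surjective and its kernel is the $n$-strand pure braid group of $\Sigma\setminus P_q$. Suppose that $f\in\PMod_{g,q+n}$ maps into $\Gamma_q$, and take its lift fixing the points above $P_q$. This lift translates the fiber above $p_{q+i}$ by some $a_i\in A$, and $f\in\Gamma_{q+n}$ if and only if all the $a_i$ vanish. For a braid, $a_i$ is the homology class of the $i^{\text{th}}$ strand, so every element of $A^n$ occurs. We thus get an exact sequence
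\[1\longrightarrow\pi_1(X_{q,n})\longrightarrow\Gamma_{q+n}\longrightarrow\Gamma_q\longrightarrow1,\]
in which conjugation is induced by the action of the lifts on $X_{q,n}$. The space $X_{q,n}$ covers an $n$-fold iterated bundle of open surfaces, so it is aspherical and has cohomological dimension $n$. The lemma is now the top corner of the Hochschild--Serre spectral sequence.
\end{proof}

\section{Configuration spaces and cocycles}\label{sec:cocycles}

In this section we describe $N_{q,n}$ algebraically.

\p{A unipotent group}
Set $[n]=\{1,\ldots,n\}$. A \emph{letter} is a pair $(i,a)\in[n]\times A$, and $i$ is its \emph{label}. Let $T$ be the algebra with basis the words in these letters that have no repeated label. The product is concatenation, and is zero if a label would repeat. Let $L\subset T$ be the Lie algebra generated by the letters, and let $G=\exp(L)$ be the associated unipotent algebraic group. The group $A$ acts on all of these by $a'\cdot(i,a)=(i,a-a')$.

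Counting the occurrences of each label grades everything by $\mathbb{N}^n$. For $S\subset[n]$, a subscript $S$ denotes the piece whose degree is the indicator function of $S$. We use three standard facts about free Lie algebras \cite{Re}.
\begin{itemize}
\item For $S\neq\emptyset$, the space $L_S$ has dimension $m^{|S|}(|S|-1)!$. It is a free $\Q[A]$-module.
\item We have $\cO(G)=\Sym(L^*)$. The functions extracting the coefficients of the words with label set $S$ form a basis of $\cO(G)_S$.
\item An element of $T$ with constant term $1$ lies in $G$ if its coefficients multiply according to the shuffle product. This holds over any commutative $\Q$-algebra.
\end{itemize}

\p{Cocycles}
Let $\Lambda$ be a finitely generated group with a surjection $\gamma\mapsto\bar\gamma$ to $A$, and let $\tL$ be the kernel. Define $R(\Lambda)$ to be the coordinate ring of the affine scheme of maps $z\colon\Lambda\to G$ satisfying
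\[z(\gamma\gamma')=z(\gamma)\cdot\bar\gamma\bigl(z(\gamma')\bigr).\]
This is a connected graded commutative algebra that depends covariantly on $\Lambda$. If $\Lambda$ is free of rank $d$, then $R(\Lambda)=\cO(G)^{\otimes d}$. A relator $\gamma$ imposes the equation $z(\gamma)=1$.

\p{The action}
Fix $q\geq1$ and let $Y=\Sigma/P_q$. Then $\pi_1(Y)=\pi*F$, where $F$ is free on arcs $\tau_2,\ldots,\tau_q$ running from $p_1$ to $p_2,\ldots,p_q$. Extend $\pi\to A$ to $\pi*F$ by sending each $\tau_i$ to $0$. The group $\Gamma_q$ acts on $\pi*F$. It preserves $\pi$, and
\begin{equation}\label{eqn:arcs}
\text{each $\beta\in\Gamma_q$ satisfies $\beta(\tau_i)=\gamma_i\tau_i$ for some $\gamma_i\in\tpi$.}
\end{equation}

\begin{proposition}\label{prop:cocycles}
There is an isomorphism of $\Gamma_q$-modules $N_{q,n}\cong R(\pi*F)_{[n]}$.
\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the $A$-cover of $Y$. For $S\subset[n]$, let $D_S\subset\widetilde Y^S$ consist of the tuples having a coordinate above the basepoint or two coordinates in the same $A$-orbit. Let $\cN(Y)_S$ be $\HH_{|S|}(\widetilde Y^S,D_S)$, tensored with the orientation line of the cube $[0,1]^S$. The cross product makes $\cN(Y)=\bigoplus_S\cN(Y)_S$ into a commutative algebra, where products with overlapping label sets are zero. The complement of $D_{[n]}$ is the oriented $2n$-manifold $X_{q,n}$, so Poincar\'e duality identifies $\cN(Y)_{[n]}$ with $N_{q,n}$.

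Let $\gamma$ be a based loop in $Y$, with based lift $\widetilde\gamma$. Let $w=(i_1,a_1)\cdots(i_j,a_j)$ be a word with label set $S$. Map the simplex $\{t_{i_1}\leq\cdots\leq t_{i_j}\}\subset[0,1]^S$ to $\widetilde Y^S$ by giving it the coordinates $y_{i_k}=a_k\cdot\widetilde\gamma(t_{i_k})$. This defines a class $[w,\gamma]\in\cN(Y)_S$ that only depends on the homotopy class of $\gamma$. Set $z(\gamma)=\sum_w[w,\gamma]\,w$.

Triangulating a product of two simplices gives the shuffle relations, so $z(\gamma)$ is an $\cN(Y)$-valued point of $G$. Cutting the simplex for $\gamma\gamma'$ at time $1/2$ gives the cocycle identity. We thus have an equivariant graded algebra map $R(\pi_1Y)\to\cN(Y)$. We claim that it is bijective in each degree $S$.

Give $Y$ a cell structure with one vertex, $2g+q-1$ edges and one $2$-cell, attached along a loop $\partial$. The same construction applies to the $1$-skeleton $Y^1$. There the complement of $D_S$ is a disjoint union of open $|S|$-cells. They are indexed by the choices of a word $w_e$ for each edge $e$ such that the label sets partition $S$, and their classes are the products $\prod_e[w_e,e]$. The claim therefore holds for $Y^1$.

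Parametrize the $2$-cell by $(t',t)\in[0,1]^2$ as a based homotopy from the constant loop at $t'=0$ to $\partial$ at $t'=1$. Filter $\widetilde Y^S\setminus D_S$ by the number $j$ of distinct $t'$-coordinates of the points lying over the open $2$-cell. The $j^{\text{th}}$ stratum is a disjoint union of open cells of dimension $|S|+j$. So $\cN(Y)_S$ is the quotient of $\cN(Y^1)_S$ by the boundaries of the cells with $j=1$. Such a cell is the product of a cell $\zeta$ for $Y^1$ with the homotopy applied to the simplex of a nonempty word $w$. Its boundary is $\pm[w,\partial]\,\zeta$. Passing from $Y^1$ to $Y$ thus imposes exactly the equation $z(\partial)=1$, and the claim follows.
\end{proof}

\section{Counting cocycles}\label{sec:counting}

We next estimate the dimensions of some quotients of $N_{q,n}$.

\subsection{Generators}

Let $E$ be the direct sum of spaces $E_S$ indexed by the nonempty $S\subset[n]$. Say that $E$ has \emph{size} $\kappa$ if $\dim E_S=\kappa\,m^{|S|-1}(|S|-1)!$ for all such $S$. Thus $L^*$ has size $m$. If $M$ is a $\Q[A]$-module, then $(L^*\otimes M)^A\cong(L^*\otimes M)_A$ has size $\dim M$.

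For real $\kappa$, set
\[[\kappa]_n=\prod_{j=0}^{n-1}(\kappa+jm).\]
The exponential generating function of these numbers is $(1-mt)^{-\kappa/m}$. It follows that $\dim\Sym(E)_{[n]}=[\kappa]_n$ if $E$ has size $\kappa$, and that
\begin{equation}\label{eqn:recursion}
[\kappa]_{n+1}=\kappa\sum_{j=0}^n\binom nj m^j j!\,[\kappa]_{n-j}.
\end{equation}

Let $\fm\subset R(\Lambda)$ be the ideal of positive-degree elements, and let $J$ be the kernel of $R(\Lambda)\to R(A)$. Write $\tL=\tL^{(1)}\supset\tL^{(2)}\supset\cdots$ for the lower central series, and $z$ for the universal cocycle.

\begin{lemma}\label{lem:ideal}
Let $\Lambda'\subset\tL$ be normal in $\Lambda$. Let $I$ be the kernel of $R(\Lambda)\to R(\Lambda/\Lambda')$, and let $M=\Q\otimes\Lambda'/[\tL,\Lambda']$. Then $\xi\otimes\gamma\mapsto\xi(\log z(\gamma))$ induces a surjection $(L^*\otimes M)_A\to I/\fm I$. If $\gamma\in\tL^{(j)}$, then $\xi(\log z(\gamma))\in J^j$.
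\end{lemma}

\begin{proof}
The elements $\xi(\log z(\gamma))$ with $\xi\in L^*$ and $\gamma\in\Lambda'$ generate $I$. The restriction of $z$ to $\tL$ is a homomorphism that is trivial modulo $J$, which gives the last assertion. It also shows that $\log z$ is additive on $\Lambda'$ modulo $I^2$. Finally, for $\sigma\in\Lambda$ and $\gamma\in\Lambda'$ we have
\[z(\sigma\gamma\sigma^{-1})=z(\sigma)\cdot\bar\sigma(z(\gamma))\cdot z(\sigma)^{-1}\equiv\bar\sigma(z(\gamma))\pmod{\fm I}.\qedhere\]
\end{proof}

We have $R(\Lambda*F)=R(\Lambda)\otimes\cO(G)^{\otimes(q-1)}$. We also write $J$ for the ideal of this ring generated by $J\subset R(\Lambda)$, so the quotient by $J$ is $R(A*F)$.

\begin{lemma}\label{lem:generators}
Set $E_1=(L^*\otimes\HH_1(\tL))^A$. There are a space $E_0$ of size $qm-1$ and graded maps $E_0\to R(\Lambda*F)$ and $E_1\to J$ whose images generate $R(\Lambda*F)/J$ as an algebra and $J$ as an ideal, respectively. They induce surjections
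\begin{equation}\label{eqn:graded}
\Sym(E_0)\otimes\Sym^k(E_1)\longrightarrow J^k/J^{k+1}.
\end{equation}
These are equivariant for the automorphisms of $\Lambda*F$ that preserve $\Lambda$ and induce the identity on $A*F$. Such an automorphism acts trivially on $E_0$ and acts on $E_1$ through $\HH_1(\tL)$.
\end{lemma}

\begin{proof}
The tangent space of $R(A)$ at the trivial cocycle is $Z^1(A;L)$. Since $A$ is finite, this is $L/L^A$, which has size $m-1$. So $R(A)$ is generated by a space of size $m-1$. Adding $q-1$ copies of $L^*$ gives $E_0$.

The formula in Lemma \ref{lem:ideal} defines an equivariant map $L^*\otimes\HH_1(\tL)\to J/J^2$. Restrict it to $E_1$ and lift it to $J$. The image generates $J$ by Lemma \ref{lem:ideal} and the graded Nakayama lemma. The map \eqref{eqn:graded} does not depend on the lifts, so it is equivariant.
\end{proof}

\subsection{Nilpotent quotients}

For $c\geq1$, set $\Pi_c=\pi/\tpi^{(c)}$. Labute \cite{La} proved that the groups $\tpi^{(c)}/\tpi^{(c+1)}$ are free abelian and that their ranks $d_c$ satisfy
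\[\prod_{c\geq1}(1-x^c)^{d_c}=1-rx+x^2.\]
So $d_c$ is at most the coefficient of $x^c$ in $(1-rx+x^2)^{-1}$. This gives
\begin{equation}\label{eqn:labute}
d_c\leq(c+1)\lambda^c.
\end{equation}

Fix $c\geq2$ and set $R=R(\Pi_c*F)$. The group $\Gamma_q$ acts on $R$, and by \eqref{eqn:arcs} it preserves $J$. By Proposition \ref{prop:cocycles}, the $\Gamma_q$-module $R_{[n]}$ is a quotient of $N_{q,n}$. Set
\[a_k(n)=\dim(J^k/J^{k+1})_{[n]}\qquad\text{and}\qquad f_n(x)=\sum_ka_k(n)x^k.\]

\begin{proposition}\label{prop:count}
Set $\kappa_+=qm-1+rx$ and $\kappa_-=\kappa_+-x^2-d_cx^c$.
\begin{itemize}
\item Each coefficient of $f_n(x)$ is at most the corresponding coefficient of $[\kappa_+]_n$.
\item If $0<x<1$ and $\kappa_-\geq0$, then $f_n(x)\geq[\kappa_-]_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\HH_1(\tpi/\tpi^{(c)})=H$, the first assertion follows from \eqref{eqn:graded}. We prove the second in three steps.

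\begin{steps}
We describe $\cP=R(F_{2g}*F)$, where $F_{2g}$ is the free group on the standard generators of $\pi$.
\end{steps}

The kernel of $F_{2g}\to A$ has rank $1+m(2g-1)=r+m-1$. By Lemma \ref{lem:generators}, the algebra $\cP$ is generated by a space $E=E_0\oplus E_1$ of size
\[(qm-1)+(r+m-1)=(2g+q-1)m.\]
On the other hand, $\cP=\cO(G)^{\otimes(2g+q-1)}$ is free on a space of this size. So $\Sym(E)_S\to\cP_S$ is bijective for all $S$. Give $E_i$ weight $i$. Then $J^k\cap\cP_S$ is spanned by the monomials of weight at least $k$.

\begin{steps}
The kernel $I$ of $\cP\to R$ is generated by the image of a space $Q=Q'\oplus Q''\oplus Q'''$. The summands have sizes $m-1$, $1$ and $d_c$, and they map into $J$, $J^2$ and $J^c$, respectively.
\end{steps}

Apply Lemma \ref{lem:ideal} to the normal closure of the surface relator $\partial\in F_{2g}$. The module $M$ is a quotient of $\Q[A]$, generated by $\partial$. The kernel of $F_{2g}\to A$ is the fundamental group of $\tS$ with $m$ points removed. The product of $m$ conjugates of $\partial$, one around each of these points, lies in its commutator subgroup. This product represents the image of $\sum_{a\in A}a$ in $M$. Splitting $\Q[A]$ into its invariants and a complement thus gives $Q''$ and $Q'$. To obtain $Q'''$, apply Lemma \ref{lem:ideal} to $\tpi^{(c)}\subset\pi$ and lift the resulting generators to $J^c\subset\cP$.

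We assign the weights $1$, $2$ and $c$ to the three summands of $Q$.

\begin{steps}
We derive a recursive inequality for $f_n(x)$.
\end{steps}

For a finite-dimensional space $W$ with a finite decreasing filtration $W=W^0\supset W^1\supset\cdots$, set
\[|W|=\sum_kx^k\dim W^k/W^{k+1}=(1-x)\sum_kx^k\dim W/W^{k+1}.\]
The first expression shows that this is multiplicative on tensor products. The second shows that the cokernel of a filtered map $W'\to W$, with the quotient filtration, has $|\mathrm{coker}|\geq|W|-|W'|$.

Work with the labels $[n+1]$. In the following sums, $S$ ranges over the subsets containing $n+1$, and $S'$ is the complement of $S$. Exactly one factor of a monomial involves the label $n+1$, so
\[\cP_{[n+1]}=\bigoplus_S\cP_{S'}\otimes E_S\qquad\text{and}\qquad I_{[n+1]}=\bigoplus_SI_{S'}\otimes E_S\;+\;\sum_S\cP_{S'}\cdot Q_S.\]
The product $I_{S'}\cdot Q_S$ lies in the first term on the right. Hence $R_{[n+1]}$, with its $J$-adic filtration, is the cokernel of a filtered map
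\[\bigoplus_SR_{S'}\otimes Q_S\longrightarrow\bigoplus_SR_{S'}\otimes E_S.\]
If $S$ has $j+1$ elements, then $|R_{S'}|=f_{n-j}(x)$ and $|E_S|-|Q_S|=\kappa_-m^jj!$. Therefore
\[f_{n+1}(x)\geq\kappa_-\sum_{j=0}^n\binom nj m^jj!\,f_{n-j}(x).\]
Since $f_0=1$ and $\kappa_-\geq0$, the result follows from \eqref{eqn:recursion} by induction.
\end{proof}

\subsection{Two consequences}

Set $u=(\log n)/m$. For fixed $\kappa>0$, we have
\begin{equation}\label{eqn:asymp}
[\kappa]_n\asymp[qm]_n\,e^{(\kappa-qm)u}\qquad(n\to\infty).
\end{equation}
The first consequence of Proposition \ref{prop:count} produces the exponent $\alpha$.

\begin{proposition}\label{prop:large}
Fix $q\geq1$ and $\alpha'<\alpha$. There exist $c\geq2$ and $K>0$ such that for all large $n$,
\[\dim\bigl(R/J^{\lceil Ku\rceil}\bigr)_{[n]}\geq[qm]_n\,n^{\alpha'/m}.\]
\end{proposition}

\begin{proof}
The polynomial $rx-x^2$ takes the value $1$ at $x=1/\lambda$. If $0<x<1/\lambda$, then $d_cx^c\to0$ as $c\to\infty$ by \eqref{eqn:labute}. Choose $\theta'$ slightly less than $\theta$, then $x\in(\theta'/r,1/\lambda)$ close to $1/\lambda$, and then $c$ large. By \eqref{eqn:alpha}, we can arrange for $\psi=rx-x^2-d_cx^c$ to satisfy
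\begin{equation}\label{eqn:choices}
\theta'\Bigl(1+\log\frac{rx}{\theta'}\Bigr)<\psi\qquad\text{and}\qquad\psi-1+\theta'\log\frac1x>\alpha'.
\end{equation}
In particular $\psi>0$. Proposition \ref{prop:count} and \eqref{eqn:asymp} show that $f_n(x)$ is at least a positive constant times $[qm]_ne^{(\psi-1)u}$.

We discard two tails of the sum $f_n(x)$. Set $y=\theta'/r<x$. The upper bound in Proposition \ref{prop:count} gives
\begin{align*}
\sum_{k\leq\theta'u}a_k(n)x^k&\leq(x/y)^{\theta'u}f_n(y)=O\bigl([qm]_n\,e^{(\theta'\log(x/y)+\theta'-1)u}\bigr),\\
\sum_{k\geq Ku}a_k(n)x^k&\leq x^{Ku}f_n(1)=O\bigl([qm]_n\,x^{Ku}e^{(r-1)u}\bigr).
\end{align*}
The first sum is $o(f_n(x))$ by \eqref{eqn:choices}, and so is the second if $K$ is large. Hence for large $n$,
\[\sum_{k<Ku}a_k(n)\;\geq\;x^{-\theta'u}\sum_{\theta'u<k<Ku}a_k(n)x^k\;\geq\;\tfrac12x^{-\theta'u}f_n(x).\]
Now apply the second inequality in \eqref{eqn:choices}.
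\end{proof}

\begin{remark}\label{rmk:expected}
The following is only a heuristic. If $f_n(x)$ agreed with $[\kappa_-]_n$ up to a factor $n^{o(1)}$, then this proof would work with $\theta$ replaced by $1-\lambda^{-2}$. The weighted Euler characteristic $1-rx+x^2$ of $\tpi$ changes sign at $x=1/\lambda$. This suggests that for $g\geq2$, taking coinvariants under point-pushing kills almost everything beyond $k=(1-\lambda^{-2})u$, which leads to the exponent predicted in the introduction. We have proved neither statement.
\end{remark}

The second consequence concerns bounded values of $k$.

\begin{proposition}\label{prop:tensors}
Fix $d\geq1$. For all large $n$, the $\Gamma_1$-module $N_{1,n}$ surjects onto $\bigoplus_{k=1}^d(H^{\otimes k})^{\oplus d}$.
\end{proposition}

\begin{proof}
Take $q=1$ and $c=2$. Fix $1\leq k\leq d$. We will construct an equivariant map $R_{[n]}\to(H^{\otimes k})^{\oplus d}$ that vanishes on $J^{k+1}$ and is surjective on $J^k$. The direct sum of these maps is then surjective by triangularity.

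Let $b_i$ be the coefficient of $x^i$ in
\[[\kappa_+]_n=(m-1+rx)\prod_{j=1}^{n-1}(jm+m-1+rx).\]
After dividing the product over $j$ by its constant term, its coefficient of $x^i$ is asymptotic to $(ru)^i/i!$ for fixed $i$, and its value at $x=1/u$ is bounded. It follows that
\[b_k\to\infty,\qquad b_0+\cdots+b_{k-1}=o(b_k),\qquad\sum_ib_iu^{-i}=O(b_ku^{-k}).\]
At $x=1/u$, we have
\[1-\frac{[\kappa_-]_n}{[\kappa_+]_n}\leq(1+d_2)x^2\sum_{j=0}^{n-1}\frac1{\kappa_++jm}=O(1/u).\]
By Proposition \ref{prop:count}, the sum $\sum_i(b_i-a_i(n))u^{-i}$ has nonnegative terms and is $o(b_ku^{-k})$. Thus $a_k(n)=(1-o(1))b_k$.

Since each $L_S^*$ is a free $\Q[A]$-module, each $(E_1)_S$ is a direct sum of copies of the $\Gamma_1$-module $H$. In degree $[n]$, the map \eqref{eqn:graded} therefore has the form
\[Z\otimes H^{\otimes k}\longrightarrow(J^k/J^{k+1})_{[n]},\]
where $\Gamma_1$ acts trivially on $Z$. Its source has dimension $b_k$, so its kernel has dimension $o(b_k)$.

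Each $\zeta\in Z^*$ gives an equivariant map $\zeta\otimes1$ from the source to $H^{\otimes k}$. Requiring it to descend to the target imposes $o(b_k)$ linear conditions on $\zeta$. The obstruction to extending it to $(R/J^{k+1})_{[n]}$ lies in
\[\HH^1\bigl(\Gamma_1;\Hom((R/J^k)_{[n]},H^{\otimes k})\bigr).\]
Since $\Gamma_1$ is finitely generated, this space has dimension $O(b_0+\cdots+b_{k-1})=o(b_k)$. For large $n$, we can thus find $d$ linearly independent $\zeta$ for which $\zeta\otimes1$ descends and extends. Together they give the required map.
\end{proof}

\section{Chambers and the Steinberg module}\label{sec:steinberg}

Our goal here is the following result.

\begin{proposition}\label{prop:steinberg}
There exist a subgroup $B\subset\Gamma_1$ that acts unipotently on $H$, a quotient $\cE$ of a finite direct sum of positive tensor powers of $H$, and a surjection of $\Gamma_1$-modules
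\[\St(\Sigma)\otimes\cE\longrightarrow\Q[\Gamma_1/B].\]
\end{proposition}

\p{Chambers}
We define a set $\Ch(\Sigma)$ of \emph{chambers} by induction on $g$. All curves are simple, closed and essential, and are taken up to isotopy. If $g=1$, a chamber is a curve. If $g\geq2$, it is a triple $(\delta,a,\fc')$ of the following form:
\begin{itemize}
\item $\delta$ is a curve bounding a one-holed torus $\mathbb T$;
\item $a$ is a nonseparating curve in $\mathbb T$; and
\item $\fc'$ is a chamber of the closed genus $g-1$ surface $\Sigma/\mathbb T$.
\end{itemize}
We have $\HH_1(\Sigma;\Z)=\HH_1(\mathbb T;\Z)\oplus\HH_1(\Sigma/\mathbb T;\Z)$. A chamber therefore determines an ordered splitting $U_1\oplus\cdots\oplus U_g$ of $\HH_1(\Sigma;\Z)$ into symplectic planes, along with a line in each $U_i$. The line in $U_1$ is spanned by $[a]$. We call these data the \emph{shadow} of the chamber.

\p{Residues}
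We next define a map $\res\colon\St(\Sigma)\to\Q[\Ch(\Sigma)]$ that commutes with orientation-preserving homeomorphisms. For $g=1$, it is the inclusion of reduced into unreduced $\HH_0$.

For $g\geq2$, consider $\delta$, $a$ and $\mathbb T$ as above. The link of the edge $(\delta,a)$ in $\cC(\Sigma)$ is the curve complex of $\Sigma\setminus\mathbb T$, which maps simplicially to $\cC(\Sigma/\mathbb T)$. Define a chain map of degree $-2$ by sending an oriented simplex $(\delta,a,v_1,\ldots,v_j)$ to the image of $(v_1,\ldots,v_j)$, and killing the simplices that do not contain this edge. It induces a map $\St(\Sigma)\to\St(\Sigma/\mathbb T)$. Compose this with $\res$ for $\Sigma/\mathbb T$, and sum over all $(\delta,a)$. The sum is finite on each cycle.

\begin{lemma}\label{lem:sphere}
There exists $\sigma\in\St(\Sigma)$ such that $\res(\sigma)\neq0$ and the chambers appearing in $\res(\sigma)$ have distinct shadows.
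\end{lemma}

\begin{proof}
Write $\Sigma$ as a double cover of $S^2$ branched at $2g+2$ points on the equator, indexed in cyclic order by $\Z/(2g+2)$. Let $\cK_g$ be the complex whose vertices are the partitions of the branch points into two intervals of size at least two, and whose simplices are the noncrossing collections. This is the complex of diagonals of a $(2g+2)$-gon, so it is a $(2g-2)$-sphere \cite{Le}.

Each vertex is cut out by a circle meeting the equator twice. Choose one component of its preimage in $\Sigma$. If the intervals have even size, this curve is nonseparating. If they have sizes $2j+1$ and $2j'+1$, it separates $\Sigma$ into pieces of genus $j$ and $j'$. We thus get a simplicial map $\cK_g\to\cC(\Sigma)$. Let $\sigma$ be the image of the fundamental class. We prove by induction on $g$ that any such $\sigma$ has the stated properties.

Let $c_i$ be the homology class of the curve for the interval $\{i,i+1\}$. The intersection number $c_i\cdot c_j$ is $\pm1$ if $j=i\pm1$ and is $0$ otherwise. For $g=1$, the class $\sigma$ is a difference of two curves with independent homology classes, so we are done.

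Assume that $g\geq2$. An edge of $\cK_g$ maps to an edge $(\delta,a)$ of the above type exactly when it consists of a triple $\{i,i+1,i+2\}$ and one of the two consecutive pairs inside it. Then $U_1=\langle c_i,c_{i+1}\rangle$, and the line in $U_1$ is spanned by $c_i$ or $c_{i+1}$. Since $2g+2\geq6$, the intersection numbers show that the lines $\langle c_j\rangle$ are distinct and that $\langle c_{j-1},c_j\rangle\neq\langle c_j,c_{j+1}\rangle$. So distinct edges give distinct first terms of the shadow.

Collapsing a disc around the triple exhibits $\Sigma/\mathbb T$ as a double cover with $2g$ branch points. It also identifies the link of our edge with $\cK_{g-1}$. Up to sign, the image of $\sigma$ in $\St(\Sigma/\mathbb T)$ is thus a class of the same kind, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Consider the group of all lifts to $\tS$ of orientation-preserving homeomorphisms of $\Sigma$ that fix a given chamber. It has a finite-index subgroup that acts unipotently on $H$.
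\end{lemma}

\begin{proof}
If $g=1$, then $H\cong\HH_1(\Sigma)$, and the stabilizer of a curve acts unipotently up to sign. Assume that $g\geq2$ and that the chamber is $(\delta,a,\fc')$. We may represent our homeomorphisms by ones that preserve $\mathbb T$.

The curve $\delta$ is null-homologous, so it has $m$ lifts. Cut $\tS$ along them and cap off the pieces. Each resulting surface is the mod-$\ell$ homology cover of either $\mathbb T/\delta$ or $\Sigma/\mathbb T$. Pass to the finite-index subgroup that preserves every piece and every lift of $\delta$. It preserves a filtration of $H$ with the following three quotients:
\begin{itemize}
\item the span of the lifts of $\delta$;
\item the direct sum of the first homology groups of the capped pieces; and
\item the first homology of the dual graph.
\end{itemize}
It acts trivially on the first and third. On each capped piece, it acts by lifts of homeomorphisms fixing the chamber $a$ or $\fc'$. The lemma follows by induction on $g$.
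\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steinberg}]
Let $\sigma$ be as in Lemma \ref{lem:sphere}. Choose a chamber $\fc$ appearing in $\res(\sigma)$, and let $\widehat B$ be its stabilizer in $\Gamma_1$. By Lemma \ref{lem:unipotent} and Kolchin's theorem, there is a basis $e_1,\ldots,e_r$ of $H$ in which a finite-index subgroup of $\widehat B$ is upper unitriangular.

Use the transfer to regard $\HH_1(\Sigma)$ as a submodule of $H$. For each plane $U_i$ in the shadow of $\fc$, choose a symplectic basis $x_i,y_i$ such that $x_i$ spans the given line. Let $v$ be the tuple consisting of
\[e_1\wedge\cdots\wedge e_j\quad(1\leq j\leq r),\qquad x_i\wedge y_i\quad\text{and}\quad x_i\otimes x_i\quad(1\leq i\leq g).\]
It lies in a finite direct sum $\mathbb V$ of tensor powers of $H$. An element of $\Gamma_1$ that fixes $v$ acts unipotently on $H$ and preserves the shadow of $\fc$. Let $B$ be the stabilizer of $v$ in $\widehat B$. It has finite index in $\widehat B$.

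Let $\cE$ be the space of polynomial functions on $\mathbb V$ of degree at most $d$, where $d$ will be large. The intersection form identifies $H^*$ with $H$ and makes $\Q$ a quotient of $H^{\otimes2}$, so $\cE$ has the required form. Writing $\langle-,-\rangle$ for the coefficient of a chamber, define
\[\Psi(\sigma'\otimes\phi)=\sum_{\gamma B\in\Gamma_1/B}\langle\res(\sigma'),\gamma\fc\rangle\,\phi(\gamma v)\cdot\gamma B\qquad(\sigma'\in\St(\Sigma),\ \phi\in\cE).\]
The sum is finite since $[\widehat B:B]<\infty$, and $\Psi$ is equivariant.

Consider the finitely many cosets $\gamma B$ such that $\gamma\fc$ appears in $\res(\sigma)$. If $\gamma v=v$, then $\gamma\fc$ and $\fc$ have the same shadow. They are thus equal, so $\gamma\in B$. For large $d$, we can therefore choose $\phi\in\cE$ with $\phi(v)=1$ and with $\phi(\gamma v)=0$ for the other cosets. Then $\Psi(\sigma\otimes\phi)$ is a nonzero multiple of the coset $B$, which generates $\Q[\Gamma_1/B]$.
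\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The last ingredient says that a unipotent subgroup has large coinvariants on our truncated rings. This is the reason for working with the virtually nilpotent groups $\Pi_c$.

\begin{lemma}\label{lem:coinvariants}
Fix $q\geq1$ and $c\geq2$, and set $R=R(\Pi_c*F)$. Let $B\subset\Gamma_1$ act unipotently on $H$, and let $B'$ be its preimage in $\Gamma_q$. There is a constant $h$ such that for all $n,k\geq1$, the module $W=(R/J^k)_{[n]}$ satisfies
\[\dim W_{B'}\geq(rk^2)^{-h}\dim W.\]
\end{lemma}

\begin{proof}
We first show by induction on $j$ that the image of $B'$ in $\Aut(\Pi_j)$ is polycyclic. It is trivial for $j=1$. Set $M=\tpi^{(j)}/\tpi^{(j+1)}$. The space $\Q\otimes M$ is a quotient of $H^{\otimes j}$. So $B'$ acts on the lattice $M$ through a unipotent subgroup of $\GL(M)$, which is polycyclic. The automorphisms of $\Pi_{j+1}$ that induce the identity on both $M$ and $\Pi_j$ form the finitely generated abelian group $Z^1(\Pi_j;M)$. This completes the induction.

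By \eqref{eqn:arcs}, the automorphisms of $\Pi_c*F$ that come from $B'$ and fix $\Pi_c$ pointwise form a group isomorphic to a subgroup of $(\tpi/\tpi^{(c)})^{q-1}$. So the image of $B'$ in $\Aut(\Pi_c*F)$ is also polycyclic. Fix a subnormal series for it with $h$ cyclic quotients.

Let $\beta\in B'$. By Lemma \ref{lem:generators}, each $(J^j/J^{j+1})_{[n]}$ is a quotient of a direct sum of copies of $H^{\otimes j}$. It is thus killed by $(\beta-1)^{j(r-1)+1}$, so $W$ is killed by $(\beta-1)^{rk^2}$. If an operator on a vector space has vanishing $N^{\text{th}}$ power, then its cokernel has at least $1/N$ times the dimension of the space. Take coinvariants along the subnormal series, one cyclic quotient at a time. Each of the $h$ steps divides the dimension by at most $rk^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:boundary}, what we must bound is $\dim\Htop(\Gamma_s;\Q)$.

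We begin with the lower bound. Let $B$ and $\cE$ be as in Proposition \ref{prop:steinberg}. By Proposition \ref{prop:tensors}, we can fix $q\geq2$, depending only on $g$ and $\ell$, such that $N_{1,q-1}$ surjects onto $\cE$. Let $\Delta$ be the kernel of $\Gamma_q\to\Gamma_1$, and let $B'\subset\Gamma_q$ be the preimage of $B$.

Choose $\alpha'$ with $\alpha-m\epsilon<\alpha'<\alpha$, and let $c$ and $K$ be given by Proposition \ref{prop:large}. For large $s$, set
\[n=s-q,\qquad k=\lceil K(\log n)/m\rceil,\qquad W=(R/J^k)_{[n]}.\]
The $\Gamma_q$-module $N_{q,n}$ surjects onto $W$, and hence onto the $\Gamma_1$-module $W_\Delta$. Using Lemma \ref{lem:birman} twice, followed by \eqref{eqn:duality} and Proposition \ref{prop:steinberg}, we obtain
\begin{align*}
\Htop(\Gamma_s;\Q)\cong\Htop(\Gamma_q;N_{q,n})
&\twoheadrightarrow\Htop(\Gamma_q;W_\Delta)\cong\Htop(\Gamma_1;N_{1,q-1}\otimes W_\Delta)\\
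&\twoheadrightarrow(\St(\Sigma)\otimes\cE\otimes W_\Delta)_{\Gamma_1}\\
&\twoheadrightarrow(\Q[\Gamma_1/B]\otimes W_\Delta)_{\Gamma_1}\cong W_{B'}.
\end{align*}
By Lemma \ref{lem:coinvariants} and Proposition \ref{prop:large}, the last space has dimension at least
\[(rk^2)^{-h}\,[qm]_n\,n^{\alpha'/m}=(rk^2)^{-h}\,\frac{(s-1)!}{(q-1)!}\,m^{s-q}\,(s-q)^{\alpha'/m}.\]
Here $q$ and $h$ are fixed and $k=O(\log s)$. So this exceeds $(s-1)!\,m^ss^{\alpha/m-\epsilon}$ for large $s$.

We finish with the upper bound. By Lemma \ref{lem:birman}, we have $\Htop(\Gamma_s;\Q)\cong\Htop(\Gamma_1;N_{1,s-1})$. A finite-index subgroup of $\Gamma_1$ has a finite classifying space, so this has dimension $O(\dim N_{1,s-1})$. Proposition \ref{prop:cocycles} and Lemma \ref{lem:generators}, applied with $\Lambda=\pi$ and $q=1$, give
\[\dim N_{1,s-1}\leq[m-1+r]_{s-1}=O\bigl((s-1)!\,m^s\,s^{(r-1)/m}\bigr).\qedhere\]
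\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBM} J. Birman, N. Broaddus, and W. Menasco, Finite rigid sets and homologically nontrivial spheres in the curve complex of a surface, J. Topol. Anal. 7 (2015).
\bibitem{BBP} T. Brendle, N. Broaddus, and A. Putman, The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary, arXiv:2003.10913.
\bibitem{Br} N. Broaddus, Homology of the curve complex and the Steinberg module of the mapping class group, Duke Math. J. 161 (2012).
\bibitem{CFP} T. Church, B. Farb, and A. Putman, The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension, Int. Math. Res. Not. (2012).
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{FP} N. Fullarton and A. Putman, The high-dimensional cohomology of the moduli space of curves with level structures, J. Eur. Math. Soc. 22 (2020).
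\bibitem{GH} N. Gadish and L. Hainaut, Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology, arXiv:2202.12494.
\bibitem{GS} E. Golod and I. Shafarevich, On the class field tower, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).
\bibitem{Ha} J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, Invent. Math. 84 (1986).
\bibitem{La} J. Labute, On the descending central series of groups with a single defining relation, J. Algebra 14 (1970).
\bibitem{Le} C. Lee, The associahedron and triangulations of the $n$-gon, European J. Combin. 10 (1989).
\bibitem{LS} E. Looijenga and A. Stavrou, The configuration functor of a punctured space, arXiv:2507.14366.
\bibitem{MSS} S. Morita, T. Sakasai, and M. Suzuki, Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra, Duke Math. J. 162 (2013).
\bibitem{Mo} T. Moriyama, The mapping class group action on the homology of the configuration spaces of surfaces, J. London Math. Soc. 76 (2007).
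\bibitem{PV} G. Powell and C. Vespa, Higher Hochschild homology and exponential functors, preprint, 2018.
\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{TW} V. Turchin and T. Willwacher, Hochschild--Pirashvili homology on suspensions and representations of $\mathrm{Out}(F_n)$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\end{thebibliography}

\end{document}
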